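\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large $\kappa$-MINKOWSKI AND ALL LIE ALGEBRAIC SPACETIMES\\ THROUGH EXACT LOWEST LANDAU LEVELS}
\vskip 1.5cm
{\bf Abstract:}
\end{center}
We show that every Lie algebraic noncommutative spacetime is the lowest Landau level of a charged particle in a uniform magnetic field on a suitable curved space. The spacetime coordinates are ordinary position variables of the particle. Their projections obey the prescribed commutators exactly, at finite mass and finite field, with no gauge choice and no momentum dependent redefinition. The level is separated from the rest of the spectrum by a gap and carries exactly the regular representation of the group. The configuration space has the smallest possible dimension. For $\kappa$-Minkowski spacetime we give a closed form model in every dimension. Its classical motion is that of an Exotic ``Oscillator'' with an energy dependent frequency, all orbits below a critical energy are closed, and its massless limit contains the generally covariant model of Ghosh and Pal. We also show that, in two or more space dimensions, fixing the reparametrization gauge cannot make commuting coordinates $\kappa$-Minkowskian unless the motion is radial. Rotations, parity and time reversal are exact symmetries of the $\kappa$-Minkowski model.

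\newpage
\noindent{\it Introduction}: Both the gravitational limits on localization and the low energy behaviour of open strings suggest that spacetime coordinates may fail to commute \cite{dfr}. The simplest Non-Commutative (NC) spacetime has constant commutators,
\begin{equation}
[x^\mu,x^\nu]=i\theta^{\mu\nu}. \label{const}
\end{equation}
The next class is Lie algebraic,
\begin{equation}
[x^\mu,x^\nu]=ik\,C^{\mu\nu}_\lambda x^\lambda , \label{lie}
\end{equation}
where $C^{\mu\nu}_\lambda$ are the structure constants of a real Lie algebra $\mathfrak g$ of dimension $n$. Its best known member is $\kappa$-Minkowski spacetime \cite{kappa}, or $\kappa$-spacetime,
\begin{equation}
[x_i,t]=ikx_i,\qquad [x_i,x_j]=0,\qquad i,j=1,\dots,n-1 . \label{kap}
\end{equation}

The algebra (\ref{const}) has an elementary physical origin \cite{jackiw}. A charge in a plane with a uniform magnetic field has an isolated Lowest Landau Level (LLL). Its commuting position operators, once projected on that level, obey (\ref{const}) exactly.

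Ghosh and Pal \cite{gp} asked for a comparable picture of (\ref{lie}), and proposed one for (\ref{kap}). Their model is a classical, generally covariant Exotic ``Oscillator''. A non-standard gauge, in the manner of \cite{stern}, gives Dirac brackets of Snyder type, and a momentum dependent change of variables then gives the $\kappa$-brackets. The link with the Landau problem is an analogy. They left open the quantization, the construction of a variant with closed orbits, and the case of a general Lie algebra.

Later work has followed two lines. The first is classical. Gauge fixing in $1+1$ dimensions gives the $\kappa$-bracket with an energy dependent parameter \cite{npv}. There are relativistic particle actions with $\kappa$-brackets \cite{dsr}, and for any Lie algebra one can postulate the phase space $T^*G$, with the group $G$ as momentum space \cite{kks}. Sykora \cite{syk} has recently treated the massless limit of a charge in a general field as a generally covariant system. The converse problem, of Landau levels on a given $\kappa$-spacetime, is studied in \cite{hvk}.

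The second line projects on an actual LLL. On the sphere and on projective spaces \cite{hal}, on the complex ball \cite{jel} and on the hyperboloid \cite{has}, this gives exact commutators. The algebras are $su(N)$ and $su(N,1)$, and the coordinates are confined to a single coadjoint orbit. On a general compact K\"ahler manifold the projected commutators reproduce the Poisson brackets only asymptotically in the field strength \cite{bms}.

Here we construct an exact Landau problem for {\it every} algebra (\ref{lie}), with $n$ unconstrained coordinates. To our knowledge this has not been done before. The identity behind the exactness is a form of Tuynman's lemma \cite{tuy}. Our task is to find, for an arbitrary group, a space on which it applies to the coordinates themselves, and to determine the resulting LLL. We begin with $\kappa$-spacetime, where everything is explicit, and then state and prove the general result.

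\vskip .5cm\noindent
{\it Mechanical model for $\kappa$-spacetime}: All our models have the following form. Let $M$ be a complete K\"ahler manifold of complex dimension $n$ with a global potential $K$, and put
\begin{equation}
g_{a\bar b}=\partial_a\partial_{\bar b}K,\qquad A={\rm Im}\,\partial K,\qquad \omega=dA=i\partial\bar\partial K .
\end{equation}
A particle of mass $m$ and unit charge at $q\in M$ has the Lagrangian
\begin{equation}
L=m\,g_{a\bar b}\dot z^a\dot{\bar z}^b+B\,A(\dot q). \label{L}
\end{equation}
The dot refers to an evolution parameter $\tau$, which is distinct from the coordinate $t$. The field strength $B\omega$ is covariantly constant. With $\hbar=1$ and $\nabla=d-iBA$, the Hamiltonian is
\begin{equation}
H=\frac1{2m}\nabla^*\nabla=\frac{nB}{2m}+\frac1m\bar D^*\bar D,\qquad \bar D=\bar\partial+\frac B2\bar\partial K . \label{H}
\end{equation}
It is essentially self-adjoint on smooth functions of compact support, because $M$ is complete.

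We require the Riemannian volume to be
\begin{equation}
d{\rm vol}=e^{(n+1)K}d\nu , \label{KE}
\end{equation}
where $d\nu$ is the squared modulus of a nowhere vanishing holomorphic $n$-form. The metric is then Einstein, with ${\rm Ric}=-(n+1)g$. The LLL is the kernel of $\bar D$. It consists of the states $\psi=fe^{-BK/2}$ with $f$ holomorphic and
\begin{equation}
\|\psi\|^2=\int|f|^2e^{-\beta K}d\nu<\infty,\qquad \beta\equiv\frac1k\equiv B-n-1 . \label{norm}
\end{equation}
We identify $\psi$ with $f$ and write $\Pi$ for the projector on the LLL. For $\beta>0$ the rest of the spectrum lies at least $\beta/m$ above $nB/2m$ (Appendix B).

Let $V$ be a holomorphic vector field, and define ${\rm div}\,V$ by ${\cal L}_Vd\nu=({\rm div}\,V)d\nu$. For LLL states $f,f'$ we have $V\bar f'=0$. Whenever boundary terms vanish, integration by parts therefore gives
\begin{equation}
\int\bar f'\,\big[Vf+({\rm div}\,V)f-\beta(VK)f\big]e^{-\beta K}d\nu=0 . \label{key}
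\end{equation}
Thus multiplication by $VK$, followed by $\Pi$, is exactly a first order differential operator.

Now take $z_0=u_0+iy_0$ and $z_j=u_j+iy_j$, $j=1,\dots,n-1$, and let
\begin{equation}
M=\{\rho>0\},\qquad \rho=y_0-\tfrac12\vec y^{\,2},\qquad K=-\ln\rho . \label{ch}
\end{equation}
With $Z_0=z_0+\frac i4\vec z\cdot\vec z$ one has $\rho={\rm Im}\,Z_0-\frac14|\vec z|^2$. So $M$ is complex hyperbolic space, whose Landau problem was studied in the ball picture in \cite{jel}. Since $\det g_{a\bar b}=4^{-n}\rho^{-n-1}$, (\ref{KE}) holds with $d\nu$ a multiple of Lebesgue measure. The vector potential is $A=(du_0-\vec y\cdot d\vec u)/2\rho$. Define
\begin{equation}
x_i=\frac{y_i}{2\rho},\qquad t=\frac{\vec y\cdot\vec u-2u_0}{2\rho},\qquad \sigma=\tfrac12\ln\rho . \label{xt}
\end{equation}
Then $(t,\vec x,\sigma,\vec u)$ are global coordinates on $M$, ranging over all of $\mathbb R^{2n}$. In these coordinates (\ref{L}) reads
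\begin{align}
L&=m\Big[\dot\sigma^2+e^{2\sigma}(\dot{\vec x}+2\dot\sigma\vec x)^2+\tfrac14e^{-2\sigma}\dot{\vec u}^{\,2}+{\cal A}^2\Big]+B{\cal A},\nonumber\\
{\cal A}&=(\vec u\cdot\vec x-t)\dot\sigma+\tfrac12(\vec u\cdot\dot{\vec x}-\vec x\cdot\dot{\vec u}-\dot t) . \label{Lk}
\end{align}
In the full quantum theory $t$ and $x_i$ are commuting multiplication operators.

Assume $B>n+2$, that is $\beta>1$. A Fourier transform in the real parts, together with the Cauchy--Riemann equations, puts every LLL state in the form
\begin{equation}
f=\int\tilde f(\xi_0,\vec\xi)\,e^{i\xi_0z_0-i\vec\xi\cdot\vec z}\,d\xi_0\,d\vec\xi .
\end{equation}
A finite norm requires $\tilde f=0$ for $\xi_0<0$. The Gaussian integral over $\vec y$ and the Gamma integral over $\rho$ give
\begin{equation}
\|\psi\|^2={\rm const}\int_{\xi_0>0}|\tilde f|^2\,\xi_0^{-\beta-(n+1)/2}e^{\vec\xi^{\,2}/\xi_0}\,d\xi_0\,d\vec\xi . \label{pl}
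\end{equation}
Let $\cal D$ be the dense set of states with $\tilde f$ smooth and compactly supported in $\xi_0>0$. Such an $f$ and its derivatives decrease faster than any power on the closure of $M$. The weight $e^{-\beta K}=\rho^\beta$ vanishes on the boundary. Hence (\ref{key}) holds on $\cal D$, and $x_i\psi$ and $t\psi$ are square integrable because $\beta>1$.

We apply (\ref{key}) to
\begin{equation}
V_i=-\partial_{z_i},\qquad V_0=-\vec z\cdot\partial_{\vec z}-2z_0\partial_{z_0}.
\end{equation}
From (\ref{ch}) and (\ref{xt}),
\begin{equation}
V_iK=ix_i,\quad {\rm div}\,V_i=0,\qquad V_0K=1+it,\quad {\rm div}\,V_0=-(n+1).
\end{equation}
The projected coordinates $\hat x_i=\Pi x_i\Pi$ and $\hat t=\Pi t\Pi$ therefore act on $\cal D$ as
\begin{equation}
\hat x_i=ik\,\partial_{z_i},\qquad \hat t=ik\,(\vec z\cdot\partial_{\vec z}+2z_0\partial_{z_0}+B). \label{ops}
\end{equation}
They preserve $\cal D$, and {\it they obey the $\kappa$-Minkowski algebra exactly}:
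\begin{equation}
[\hat x_i,\hat t\,]=ik\hat x_i,\qquad[\hat x_i,\hat x_j]=0,\qquad k=\frac1{B-n-1}. \label{res}
\end{equation}

To identify the Hilbert space, put $\xi_0=e^{-2p_0}$ and
\begin{equation}
\Phi(p_0,\vec p)=e^{(n-1)p_0/2}\int\xi_0^{-\beta/2-(n-1)/4}e^{\vec\xi^{\,2}/2\xi_0}\,\tilde f\,e^{-i\vec\xi\cdot\vec p}\,d\vec\xi .
\end{equation}
Then (\ref{pl}) and (\ref{ops}) become
\begin{gather}
\|\psi\|^2={\rm const}\int|\Phi|^2e^{-(n-1)p_0}dp_0\,d\vec p,\nonumber\\
\hat x_i=ik\,\partial_{p_i},\qquad \hat t=ik(\partial_{p_0}+\vec p\cdot\partial_{\vec p}).
\end{gather}
This is the left regular representation of the group $\mathbb R^{n-1}\rtimes\mathbb R$ of translations and dilatations. {\it The LLL is thus the space of all square integrable wave functions on the curved momentum space of $\kappa$-spacetime.} The corresponding one-parameter groups preserve $\cal D$, so $\hat x_i$ and $\hat t$ are essentially self-adjoint on it \cite{rs}.

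\vskip .5cm\noindent
{\it The Exotic ``Oscillator''}: The Hamiltonian of \cite{gp},
\begin{equation}
H_{GP}=\frac{\vec P^2}{2m}+ck^2(\vec P\cdot\vec X)^2 , \label{hgp}
\end{equation}
in which $c$ and $k$ are free constants, leads to $\ddot X_i=-w^2X_i$ with $w^2=-4ck^2H_{GP}$. We now derive the corresponding law for (\ref{Lk}).

Let $v$ be a real vector field whose flow is holomorphic and preserves $A$, and let $x=A(v)$. Then $dx=-\iota_v\omega$, so $g^{a\bar b}x_{;\bar b}$ is holomorphic. Since $x$ is real, $x_{;ab}=0$. The curvature of (\ref{ch}) is $R_{a\bar bc\bar d}=-(g_{a\bar b}g_{c\bar d}+g_{a\bar d}g_{c\bar b})$, and the Ricci identity gives
\begin{equation}
x_{;a\bar bc}=g_{a\bar b}\,x_{;c}+g_{c\bar b}\,x_{;a}.
\end{equation}
The equation of motion is $D\dot z^a/d\tau=-i(B/m)\dot z^a$, and it conserves $E=mg_{a\bar b}\dot z^a\dot{\bar z}^b$. For $\zeta=x_{;a}\dot z^a$ and the real quantity $\gamma=x_{;a\bar b}\dot z^a\dot{\bar z}^b$ we obtain
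\begin{equation}
\dot x=2\,{\rm Re}\,\zeta,\qquad\dot\zeta=\gamma-i\frac Bm\zeta,\qquad\dot\gamma=\frac{2E}m\dot x .
\end{equation}
Eliminating $\zeta$ and $\gamma$ gives $d^3x/d\tau^3=-w^2\dot x$. For $w\ne0$ this integrates to
\begin{equation}
\ddot x=-w^2(x-x_c),\qquad w^2=\frac{B^2}{m^2}-\frac{4E}m , \label{osc}
\end{equation}
with $x_c$ a constant of the motion. At $B=0$ this is the dispersion law of (\ref{hgp}) with $ck^2=1/m$. The magnetic field adds the cyclotron term.

The fields $v=V+\bar V$, with $V$ equal to $V_0$, $V_i$, $\partial_{z_0}$ or $i\partial_{z_i}+z_i\partial_{z_0}$, all preserve $A$. They give $x=t$, $x_i$, $1/2\rho$ and $u_i/2\rho$ respectively, and these $2n$ functions determine the point of $M$. Consequently {\it for $0<E<B^2/4m$ every orbit is closed, with period $2\pi/w$}. The closure of magnetic orbits on hyperbolic spaces is known \cite{com}. Here it supplies the periodic Exotic ``Oscillator'' asked for in \cite{gp}.

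\vskip .5cm\noindent
{\it Generally covariant framework}: We first explain why a redefinition of variables was unavoidable in \cite{gp}. Consider any generally covariant system with a single first class constraint $\phi_0$, whose event coordinates $X^\mu$ commute before gauge fixing. The vector $\dot X^\mu=\{X^\mu,\phi_0\}$ is tangent to the worldline. Let $\phi_1$ be any gauge condition with $\alpha=\{\phi_0,\phi_1\}\ne0$, and put $\Lambda^\mu=\{X^\mu,\phi_1\}$. The Dirac Bracket (DB) is
\begin{equation}
\theta^{\mu\nu}\equiv\{X^\mu,X^\nu\}_{DB}=\frac1\alpha(\Lambda^\mu\dot X^\nu-\dot X^\mu\Lambda^\nu).
\end{equation}
It has rank at most two, and it satisfies $\dot X^{[\lambda}\theta^{\mu\nu]}=0$. For $\theta^{i0}=kX^i$ and $\theta^{ij}=0$, the $(0ij)$ component of this identity is
\begin{equation}
k\,(\dot X^iX^j-\dot X^jX^i)=0 .
\end{equation}
Hence {\it no gauge gives these coordinates the $\kappa$-brackets at a state with non-radial velocity}, whatever the interaction. Nor can any gauge give them a Lie algebraic bracket at a point where its rank exceeds two.

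The Landau mechanism is not subject to this restriction. With an einbein $e$ and a potential $W$, the covariant form of (\ref{L}) is
\begin{equation}
S=\int d\tau\Big[\frac me\,g_{a\bar b}\dot z^a\dot{\bar z}^b+BA(\dot q)-eW(q)\Big].
\end{equation}
At $m=0$ the $2n$ constraints that equate the canonical momenta to $BA$ are second class, and the DB is the inverse of $B\omega$ \cite{jackiw,syk}. For (\ref{Lk}), define
\begin{equation}
X_0=t-\vec u\cdot\vec x,\qquad P_0=B\sigma,\qquad X_i=x_i,\qquad P_i=Bu_i .
\end{equation}
Then $B{\cal A}=P_0\dot X_0+\vec P\cdot\dot{\vec X}$ up to a total derivative. These variables are therefore canonical, and
\begin{equation}
t=X_0+\frac1B\vec P\cdot\vec X,\qquad\{x_i,t\}_{DB}=\frac1Bx_i,\qquad\{x_i,x_j\}_{DB}=0 .
\end{equation}
No gauge condition has been used. Comparing with (\ref{res}), the only quantum correction to the algebra is the shift $B\to B-n-1$.

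The choice $W=P_0+H_{GP}(\vec X,\vec P)$ reproduces the covariant action of \cite{gp}, with its auxiliary pair eliminated. That model is thus a massless limit of ours. Choosing $W$ to be a function of $P_0$ and $\vec P$ imposes any desired mass shell condition instead.

\vskip .5cm\noindent
{\it General Lie algebraic spacetime}: We come to the main result. Let $\mathfrak g$ be any real Lie algebra, with basis $T^\mu$ and $[T^\mu,T^\nu]=C^{\mu\nu}_\lambda T^\lambda$. Let $G_{\mathbb C}$ be the simply connected complex group with Lie algebra $\mathfrak g\otimes\mathbb C$. Let $G$ be the identity component of the subgroup fixed by complex conjugation. It is closed and has Lie algebra $\mathfrak g$. On $T^*G$ we use coordinates $(p,x^\mu)\in G\times\mathbb R^n$, in which the canonical one-form is
\begin{equation}
A=x^\mu\,(dp\,p^{-1})_\mu . \label{can}
\end{equation}

\vskip .2cm\noindent
{\it There is a complete, left invariant K\"ahler--Einstein metric on $T^*G$ with K\"ahler form $dA$, and a number $B_0$, such that for all $B>B_0$ and $m>0$ the model (\ref{L}) has the following properties, with $k=1/(B-n-1)$.}
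\begin{enumerate}
\item[(i)] {\it The LLL has energy $nB/2m$ and is isolated by a gap of at least $1/mk$.}
\item[(ii)] {\it The representation $U$ of $G$ on the LLL is unitarily equivalent to the left regular representation on $L^2(G)$.}
\item[(iii)] {\it On a dense invariant domain the projected coordinates are essentially self-adjoint and satisfy}
\begin{equation}
\hat x^\mu\equiv\Pi x^\mu\Pi=ik\,dU(T^\mu),\qquad[\hat x^\mu,\hat x^\nu]=ik\,C^{\mu\nu}_\lambda\hat x^\lambda . \label{main}
\end{equation}
\item[(iv)] {\it At $m=0$ one has $\{x^\mu,x^\nu\}_{DB}=B^{-1}C^{\mu\nu}_\lambda x^\lambda$. No symplectic manifold of dimension less than $2n$ carries these brackets with the $x^\mu$ independent at a point where $x=0$.}
\end{enumerate}

The space is constructed as a tube around $G$,
\begin{equation}
M=\{q=a\,e^{iY}:\ a\in G,\ Y\in\mathfrak g,\ |Y|<\epsilon\}\subset G_{\mathbb C}. \label{tube}
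\end{equation}
Here $|Y|$ is a Euclidean norm and $\epsilon$ is a small number, fixed independently of $B$ and $m$. We take $d\nu$ to be the left Haar measure of $G_{\mathbb C}$. Such tubes have been used before: for their Einstein metrics, over compact bases, in \cite{bh}, and for representations of unimodular groups in \cite{dsp}. For compact $G$, Hall \cite{hall} recovered $L^2(G)$ from a half-form quantization of the whole of $G_{\mathbb C}$. We need neither compactness nor unimodularity.

In Appendix A we find a $G$-invariant potential $K$ on $M$ that satisfies (\ref{KE}) and gives a complete metric. Let $v^\mu=V^\mu+\bar V^\mu$ generate left multiplication by $e^{sT^\mu}$, with $V^\mu$ holomorphic, and define
\begin{equation}
x^\mu=A(v^\mu).
\end{equation}
Appendix A also shows that the $x^\mu$ are the fibre coordinates of a diffeomorphism $M\to T^*G$ that takes $A={\rm Im}\,\partial K$ to (\ref{can}).

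The invariance of $K$ gives ${\rm Re}\,V^\mu K=0$. The holomorphic volume form is also invariant. Hence
\begin{equation}
V^\mu K=ix^\mu,\qquad{\rm div}\,V^\mu=0 . \label{vk}
\end{equation}
The group acts unitarily on the LLL by $(U(b)f)(q)=f(b^{-1}q)$, so $dU(T^\mu)=-V^\mu$.

Appendix B proves (i) and (ii). It also provides a dense domain $\cal D$ in the LLL, invariant under $U$ and under the $V^\mu$, such that
\begin{equation}
|v^\mu|\,\psi\in L^2,\qquad x^\mu\psi\in L^2\qquad(\psi\in{\cal D}). \label{dom}
\end{equation}
Take $f\in\cal D$ and any $f'$ in the LLL. By (\ref{dom}), the vector field $\bar f'fe^{-BK}V^\mu$ and its Riemannian divergence are both integrable. On a complete manifold the integral of such a divergence vanishes \cite{gaf}, and this is precisely (\ref{key}). With (\ref{vk}) it gives
\begin{equation}
\Pi\,x^\mu f=-ikV^\mu f=ik\,dU(T^\mu)f .
\end{equation}
Since $dU$ is a representation of $\mathfrak g$, (\ref{main}) follows. A dense subspace of the domain of a generator that is invariant under its one-parameter group is a core \cite{rs}. This completes (iii).

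For (iv), the symplectic form at $m=0$ is $B\,dA$. The Hamiltonian vector field of $x^\nu$ is $v^\nu/B$, and $[v^\mu,v^\nu]=-C^{\mu\nu}_\lambda v^\lambda$. Therefore
\begin{equation}
B\{x^\mu,x^\nu\}_{DB}=v^\nu\big(A(v^\mu)\big)=A([v^\nu,v^\mu])=C^{\mu\nu}_\lambda x^\lambda .
\end{equation}
In any other realization, consider a point where $x=0$ and the $dx^\mu$ are independent. All the brackets vanish there, so the $n$ Hamiltonian vectors span an isotropic subspace of dimension $n$. The manifold then has dimension at least $2n$, which completes the proof.

The model (\ref{Lk}) also attains this bound. The smaller realization $t=k\,\vec p\cdot\vec x$ of the $\kappa$-brackets escapes it only because $t$ vanishes whenever $\vec x$ does, so that it misses the time axis apart from the origin.

\vskip .5cm\noindent
{\it Symmetries}: The group $O(n-1)$ acts on $\vec z$ in (\ref{ch}) and preserves $K$. It therefore commutes with $H$ and with $\Pi$. Under it $\hat x_i$ is a vector and $\hat t$ is a scalar. This covers both rotations and parity.

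The map $(z_0,\vec z)\to(-\bar z_0,-\bar{\vec z})$ is an isometry that reverses $A$. Combined with complex conjugation of the wave function, it is an antiunitary operator that commutes with $H$ and gives
\begin{equation}
\hat t\to-\hat t,\qquad\hat x_i\to\hat x_i .
\end{equation}
The parity and time reversal invariances of the algebra, noted in \cite{gp}, are thus {\it symmetries of the whole Landau Hamiltonian}, including its higher levels.

In the general model, any automorphism of $\mathfrak g$ that preserves $|Y|$ lifts to $G_{\mathbb C}$ and preserves the data of Appendix A. By uniqueness it preserves $K$, and so it is a symmetry. Averaging the norm shows that any prescribed compact group of automorphisms can be retained in this way.

\vskip .5cm\noindent
{\it Conclusion and future outlook}:\\
The Landau picture of constant noncommutativity extends exactly to every Lie algebraic spacetime. The commutators (\ref{lie}) hold for the projected position operators, the level carries the full regular representation, and the dimension of the model is minimal. For $\kappa$-spacetime the model is explicit, has closed Exotic ``Oscillator'' orbits, and reduces to that of \cite{gp} in a limit.

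Several questions remain. For a general algebra we have proved that the metric exists, but we have no closed form for it and no explicit value of $B_0$. The kinetic metric is positive definite, so a Lorentzian mass shell enters only through $W$, and we have not realized $\kappa$-Poincar\'e boosts at finite $m$. Exactness has been shown for the coordinates, and the projection of a nonlinear function of them remains to be studied. Finally, one may ask whether open strings on these spaces can have (\ref{lie}) as their boundary algebra.

\vskip .5cm\noindent
{\bf Appendix A:}\\
{\it The metric.} Since $G$ is closed, $(a,Y)\mapsto ae^{iY}$ is a diffeomorphism onto an open set for small $|Y|$. The $G$-invariant function $r=|Y|^2$ vanishes to second order on $G$, and its Hessian is positive in the transverse directions. As $G$ is totally real, $i\partial\bar\partial r>0$ along $G$. By invariance this holds for $|Y|<2\epsilon$ if $\epsilon$ is small. Put $\rho=\epsilon^2-r$ and $K_0=-\ln\rho$. Then
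\begin{gather}
\omega_0\equiv i\partial\bar\partial K_0=\frac{i\partial\bar\partial r}\rho+\frac{i\partial\rho\wedge\bar\partial\rho}{\rho^2},\label{om0}\\
\det(K_0)_{a\bar b}=\rho^{-n-1}\det(r_{a\bar b})\,\big(\rho+r^{a\bar b}r_ar_{\bar b}\big).\nonumber
\end{gather}
The last factor is positive on the closure of $M$. So $d{\rm vol}_0=e^{(n+1)K_0-F}d\nu$, with $F$ invariant and smooth up to the boundary.

We use the following theorem of Cheng and Yau (\cite{cy}, Theorem 4.4). Suppose that a complete K\"ahler manifold has bounded geometry. This means that each point is the centre of a holomorphic chart by the unit ball, in which $\omega_0$ is uniformly comparable to the flat metric and has uniformly bounded derivatives of each order. Suppose that $F$ and its derivatives are bounded in these charts. Then there is a unique function $h$, bounded together with its derivatives, such that $\omega=\omega_0+i\partial\bar\partial h$ is uniformly comparable to $\omega_0$ and
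\begin{equation}
\omega^n=e^{(n+1)h+F}\omega_0^n . \label{ma}
\end{equation}

Let us check the hypotheses. The closure of $M$ is compact modulo $G$, so only points with small $\rho=\delta$ need attention. At such a point choose centred holomorphic coordinates with $\rho=\delta+{\rm Re}\,\zeta_n+O(|\zeta|^2)$. All constants can be taken uniform. Rescale by $\zeta_j=c_1\sqrt\delta\,\eta_j$ for $j<n$ and $\zeta_n=c_1\delta\,\eta_n$, with $c_1$ small and fixed. On $|\eta|<1$,
\begin{equation}
\rho/\delta=1+c_1{\rm Re}\,\eta_n+O(c_1^2),
\end{equation}
and the estimate of the remainder also holds for its derivatives. Hence $\omega_0$ and $F$ have bounded derivatives. The first term of (\ref{om0}) is bounded below on the directions $\eta_j$, $j<n$, and the second controls the remaining direction. This gives bounded geometry. It also gives completeness, since each point has a relatively compact metric ball of a fixed radius.

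By (\ref{ma}), $K=K_0+h$ satisfies (\ref{KE}). By uniqueness, $K$ is invariant under $G$ and under the conjugation $Y\to-Y$. From (\ref{om0}) and the bounds on $h$, we also see that $e^{-K}$ is comparable to $\rho$, and that $|dK|$ and $|A|$ are bounded.

\vskip .2cm\noindent
{\it The coordinates.} The argument here is in the spirit of Nagano's characterization of cotangent bundles \cite{nag}. The action of $G$ is free and $dx^\mu=-\iota_{v^\mu}\omega$, so the $dx^\mu$ are independent everywhere.

For $Y\ne0$ the function $K(e^{\zeta Y})$ is strictly subharmonic in $\zeta$ and independent of ${\rm Re}\,\zeta$. Hence $K(e^{isY})$ is even and strictly convex in $s$. The critical set of $K$ is therefore exactly $G$, where $A$ and the $x^\mu$ vanish.

The field $Z=\frac12{\rm grad}\,K$ satisfies $\iota_Z\omega=A$. It is bounded, so it has a complete flow $\Phi_s$, which commutes with $G$ and obeys
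\begin{equation}
\Phi_s^*A=e^sA,\qquad x^\mu\circ\Phi_s=e^sx^\mu .
\end{equation}
Since $K\to\infty$ as $|Y|\to\epsilon$, we have $Y\to0$ along every trajectory as $s\to-\infty$.

Near the identity, $(a,x)$ are coordinates. In them the flow is $dx/ds=x$, $da/ds=b(a,x)$, with $b(a,0)=0$. In terms of $\lambda=e^s$ and the initial value $x$, the second equation is $da/d\lambda=b(a,\lambda x)/\lambda$, which is smooth up to $\lambda=0$. Thus $p(q)=\lim_{s\to-\infty}\Phi_s(q)\in G$ exists and is smooth near the identity. Equivariance and the relation $p\circ\Phi_s=p$ extend this to all of $M$.

The map $(p,x):M\to G\times\mathbb R^n$ is a local diffeomorphism along $G$, and it converts $\Phi_s$ into $(p,x)\to(p,e^sx)$. Flowing backwards shows that it is a local diffeomorphism everywhere and that it is injective. Flowing forwards shows that it is surjective.

Finally, $\Phi_s^*A=e^sA$ implies that the $dx^\mu$ components of $A$ are invariant under dilatation of $x$. They vanish at $x=0$, and hence identically. Together with $A(v^\mu)=x^\mu$ this gives (\ref{can}).

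\vskip .5cm\noindent
{\bf Appendix B:}\\
{\it The gap.} For a $(0,1)$-form $\gamma$ on a complete K\"ahler manifold, the Bochner--Kodaira inequality \cite{dem} bounds the form of $\Box=\bar D\bar D^*+\bar D^*\bar D$ from below by the curvature term $Bg+{\rm Ric}$. In our case this equals $\beta g$, so
\begin{equation}
Q(\gamma)\equiv\|\bar D\gamma\|^2+\|\bar D^*\gamma\|^2\ge\beta\|\gamma\|^2 . \label{bk}
\end{equation}
For $\psi$ in the domain of $\bar D$, let $\gamma=\Box^{-1}\bar D\psi$. The form $\bar D^*\bar D\gamma=\bar D(\psi-\bar D^*\gamma)$ lies both in $\ker\bar D$ and in its orthogonal complement, so it vanishes. Hence
\begin{equation}
\psi-\Pi\psi=\bar D^*\gamma,\qquad\|\psi-\Pi\psi\|^2=\langle\gamma,\bar D\psi\rangle\le\beta^{-1}\|\bar D\psi\|^2 . \label{proj}
\end{equation}
With (\ref{H}) this is the gap in (i). That the LLL is not empty follows from (ii), proved below.

\vskip .2cm\noindent
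{\it The domain.} For $q=ae^{iY}$ put $\varphi(q)=K(q)+\ln\|{\rm Ad}\,a^{-1}\|$, using the Hilbert--Schmidt norm. Translating by $a^{-1}$ and using (\ref{om0}) gives
\begin{equation}
|v^\mu|\le Ce^{\varphi},\qquad|x^\mu|\le|A|\,|v^\mu|\le C'e^{\varphi}. \label{gr}
\end{equation}
The left invariant derivatives of $\ln\|{\rm Ad}\,a^{-1}\|$ are bounded, and $\omega_0\ge\epsilon^{-2}i\partial\bar\partial r$. So $c_0=\sup|\bar\partial\varphi|$ is finite. We set $B_0=n+1+c_0^2$.

We now use Agmon's method of exponential weights. Take $\psi$ smooth with compact support, $\gamma$ as above, and $\chi=e^{\min(\varphi,N)}$. The Leibniz rule gives
\begin{align}
Q(\chi\gamma)&={\rm Re}\,\langle\bar D\psi,\chi^2\gamma\rangle+\big\||\bar\partial\chi|\gamma\big\|^2\nonumber\\
&\le\|e^\varphi\bar D\psi\|\,\|\chi\gamma\|+c_0^2\|\chi\gamma\|^2 .
\end{align}
Since $\beta>c_0^2$, this and (\ref{bk}) bound $\|\chi\gamma\|$ and $Q(\chi\gamma)$ independently of $N$. The same then holds for $\|\chi\bar D^*\gamma\|\le Q(\chi\gamma)^{1/2}+c_0\|\chi\gamma\|$. Letting $N\to\infty$ and using (\ref{proj}), we get $e^\varphi\Pi\psi\in L^2$. Thus the set ${\cal D}_0$ of LLL states with $e^\varphi\psi\in L^2$ is dense in the LLL.

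Let $\cal D$ be the span of the vectors $\int\eta(b)U(b)\psi\,db$, with $\psi\in{\cal D}_0$ and $\eta\in C_c^\infty(G)$. This space is dense and is invariant under $U$ and $dU$. It lies in ${\cal D}_0$, because $\|e^\varphi U(b)\psi\|\le\|{\rm Ad}\,b^{-1}\|\,\|e^\varphi\psi\|$. By (\ref{gr}) it satisfies (\ref{dom}).

\vskip .2cm\noindent
{\it The regular representation.} We use the restriction principle of \'Olafsson and \O rsted \cite{oo}. Let $Rf=f|_G$, and let $L^2(G)$ refer to the left Haar measure $da$. The mean value inequality bounds $|f(a)|^2$ by a constant times the integral of $|f(abe^{iY})|^2$ over $|Y|<\epsilon/2$ and over $b$ in a fixed compact neighbourhood of the identity. Integrating over $a$ shows that $R$ is bounded from the LLL to $L^2(G)$. It intertwines $U$ with left translations. It is injective, because $G$ is totally real of dimension $n$ and $M$ is connected.

It remains to show that $R$ has dense range. Let $E^\mu$ be the left invariant vector fields on $G$. We use the following result of Nelson, Langlands and Robinson \cite{rob}. In any continuous Banach space representation, the closure of the sum of squares of the generators generates a holomorphic semigroup $S_s$, and there is a constant $N$ with
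\begin{equation}
\|E^{\mu_1}\cdots E^{\mu_j}S_1\Psi\|\le N^{j+1}j!\,\|\Psi\| \label{an}
\end{equation}
for all $j$ and $\Psi$. We apply it to right translations on $L^2(G)$. A vector orthogonal to the range of $S_1$ is orthogonal to that of $S_s$ for all $s\ge1$. By holomorphy this extends to all $s>0$, so the vector vanishes. Hence $S_1$ has dense range.

For $\Psi\in L^2(G)$ define
\begin{equation}
f(ae^{iY})=\sum_{j\ge0}\frac{i^j}{j!}\big((Y_\mu E^\mu)^jS_1\Psi\big)(a).
\end{equation}
If $\epsilon$ is small enough, depending only on $N$ and $n$, (\ref{an}) makes this series converge in $L^2(G)$ uniformly for $|Y|\le\epsilon$. By (\ref{an}) and the local Sobolev inequality, the Taylor series of $(S_1\Psi)(ae^X)$ also converges for complex $X$ in a ball whose radius is independent of $a$. These local holomorphic extensions agree on $G$. For small $\epsilon$ they therefore patch together to give $f$, which is thus holomorphic on $M$.

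Since $e^{-\beta K}d\nu\le C\,da\,dY$, this $f$ belongs to the LLL, and $Rf=S_1\Psi$. So $R$ is a bounded injective intertwiner with dense range. The unitary factor in its polar decomposition is the equivalence claimed in (ii).

\end{document}
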